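\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\D{\mathbb{D}}
\def\s{\mathbb{S}}
\def\RP{\mathbb{RP}}
\def\e{\varepsilon}
\def\t{\theta}
\newcommand{\inpr}[2]{\langle#1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}

\title{Euler Vector Fields and the Refinements of Milnor's Fibration Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

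\begin{abstract}
Let $f\colon(X,0)\to(\C,0)$ be a holomorphic function on a complex analytic
germ with arbitrary singularities. Cisneros-Molina, Seade and Snoussi proved
that the inverse images of the real lines through $0$ form a pencil with a
uniform conical structure. They also proved that this pencil fibres the
complement of $f^{-1}(0)$ in a small ball, as well as the real blow up of
$f^{-1}(0)$, and that it unifies the Milnor and Milnor-L\^e fibrations. We give
a short proof of these results. We show that the Euler equation $df(v)=f$ always
has a rugose stratified solution pointing out of the small spheres, and then
argue as for a homogeneous polynomial. The proof also gives a flow on $X$ which
rotates the pencil, preserves the spheres and fixes $f^{-1}(0)$ pointwise.
\end{abstract}

\end{frontmatter}

\section*{Introduction}

The local topology of a holomorphic function is described by two fibrations,
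both going back to Milnor \cite{Mi}.

Let $X$ be a reduced analytic subset of an open set $U\subset\C^n$ containing
$0$, and let $f\colon(X,0)\to(\C,0)$ be a non-constant holomorphic germ with
zero set $V$. Write $\B_\e$ for the closed ball of radius $\e$ about $0$ and
$\s_\e$ for its boundary, and put $L_X=X\cap\s_\e$, $L_f=V\cap\s_\e$. The first
fibration lives on the link:
\begin{equation}\label{M}
\phi=f/\abs f\colon L_X\setminus L_f\longrightarrow\s^1 .
\end{equation}
The second lives on a tube over the boundary of a small disc $\D_\eta\subset\C$:
\begin{equation}\label{ML}
f\colon N(\e,\eta)=X\cap\B_\e\cap f^{-1}(\partial\D_\eta)
\longrightarrow\partial\D_\eta .
\end{equation}
The passage from smooth to singular $X$ is due to Hamm \cite{Ha} and L\^e
\cite{Le}; see \cite{Se2} for a survey.

Building on \cite{Se1,RS}, Cisneros-Molina, Seade and Snoussi \cite{CSS} showed
that both fibrations come from one pencil of real hypersurfaces,
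\[
X_\t=\{x\in X: f(x)\in\R e^{i\t}\}=E_\t\cup V\cup E_{\t+\pi},
\]
where $E_\t=\{x\in X\setminus V:\arg f(x)=\t\}$. The purpose of this article is
to give a simpler proof of their results for holomorphic functions, which we
state with their numbering.

Fix any complex analytic Whitney stratification of $X$ \emph{adapted to $V$},
meaning that $\{0\}$ is a stratum and $V$ is a union of strata. The statements
hold for all small $\e>0$, and for all $\eta>0$ small with respect to $\e$. A
superscript $\e$ denotes intersection with $\B_\e$. For $L\subset\s_\e$ we set
$\cone(L)=\{0\}\cup\{ta: 0<t\le1,\ a\in L\}$.

\begin{Thm}[Canonical Decomposition]\label{T1}\leavevmode
\begin{enumerate}
\item[i)] The real analytic hypersurfaces $X_\t^\e$ cover $X^\e$, and any two
distinct ones meet exactly in $V^\e$. In $\B_\e$ one has
$\sing X_\t=\sing V\cup(X_\t\cap\sing X)$. The $X_\t^\e$ are pairwise
homeomorphic, and so are the two halves into which $V$ divides each of them.
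\item[ii)] The connected components of the sets $S\cap X_\t$, where $S$ runs over
the strata, form a Whitney-strong stratification of $X_\t$. They are transverse
to $\s_r$ for $0<r\le\e$.
\item[iii)] There is a rugose homeomorphism $h\colon X^\e\to\cone(L_X)$ which
takes $V^\e$ onto $\cone(L_f)$ and every $X_\t^\e$ onto $\cone(X_\t\cap\s_\e)$.
\end{enumerate}
\end{Thm}

\begin{Thm}[Fibration Theorem]\label{T2}
The map $\Phi=f/\abs f\colon X^\e\setminus V\to\s^1$ is a fibre bundle. So is its
composite $\Psi=(\re f:\im f)$ with the double covering $\s^1\to\RP^1$, whose
fibres are the $X_\t^\e\setminus V$. The restrictions of $\Phi$ to the link and
to the tube are fibre bundles, namely \eqref{M} and, up to the factor $\eta$,
\eqref{ML}. These are equivalent: as bundles over $\s^1$,
\[
N(\e,\eta)\cong L_X\cap\{\abs f\ge\eta\}
\qquad\text{and}\qquad
N(\e,\eta)\setminus\s_\e\cong L_X\setminus L_f .
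\]
\end{Thm}

\begin{Thm}\label{T3}
The spherefication $\mathfrak F(x)=\norm x\,\Phi(x)$ is a fibre bundle
$X^\e\setminus V\to\D_\e\setminus\{0\}$. Over the circle of radius $r\le\e$ it is
$r$ times the Milnor fibration on $(X\cap\s_r)\setminus V$.
\end{Thm}

\begin{Cor}\label{C4}
Suppose that $V$ contains no irreducible component of $(X,0)$. Then the fibre
$F_\t=\phi^{-1}(e^{i\t})$ has closure $F_\t\cup L_f$. The link
$F_\t\cup L_f\cup F_{\t+\pi}$ of $X_\t$ is homeomorphic to the link of
$\{\re f=0\}$, and to the double of $\overline{F_\t}$ along $L_f$. If $X$ and $f$
have an isolated singularity at $0$, the same holds up to diffeomorphism.
\end{Cor}

\begin{Thm}\label{T5}
Let $\tilde X=\{(x,\mathcal L)\in X^\e\times\RP^1: f(x)\in\mathcal L\}$ be the
real blow up of $(\re f,\im f)$. The projection $\tilde X\to\RP^1$ is a
topological fibre bundle whose fibres are the $X_\t^\e$.
\end{Thm}

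Our model is a homogeneous polynomial of degree $d$, for which the field $v=x/d$
satisfies $df(v)=f$. The flow of $v$ crosses the spheres and the tubes and
preserves each $X_\t$, while the flow of $iv$ rotates the pencil. A general $f$
has no holomorphic field with $df(v)=f$, but we show that it always has rugose
ones (Proposition~\ref{euler}). The reason is that $df(v)=f$ says that $(v,1)$ is
tangent to the fibres of $e^{-s}f(x)$ on $X\times\C$, and this function satisfies
the strict Thom condition. All the homeomorphisms above are then given by
formulas in the flows of such fields and of their combinations.

The proof in \cite{CSS} constructs separate vector fields for the cone, for the
rotation and for the comparison of \eqref{M} with \eqref{ML} (Propositions 2.8,
3.4 and 3.6 there). It then proves that $\tilde X$ inherits a Whitney
stratification (Proposition 4.3), and applies the Thom-Mather isotopy lemma to
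$\tilde X$ and to the tube. Here there is one extension lemma. Our rotation field
is defined on $V$ too, so it is complete by compactness, with no growth estimate.
We need no isotopy lemma, no {\L}ojasiewicz inequality, no Schwartz radial
extension and no stratification of $\tilde X$. We quote only basic subanalytic
geometry, including curve selection, and the regularity of complex Whitney
stratifications (Theorem~\ref{reg}). Both are also inputs to \cite{CSS}.

Several ingredients have earlier sources. Lemma~\ref{outward} is a variant of
Milnor's curve selection argument \cite[\S4]{Mi}, and pushing the tube onto the
sphere is also his idea \cite[\S5]{Mi}. Lemma~\ref{extend} adapts Verdier's
extension of rugose fields \cite[\S4]{Ve}; a version for fields tangent to spheres
is in \cite{DB}. That such extensions detect condition $(w)$ was observed in
\cite{BT}. Multiplying by an exponential to make a function Euler-homogeneous is
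a familiar device in the theory of $D$-modules; see \cite[\S2]{Wa}. Stratified
trivialisations along which $df/f$ is bounded are studied in \cite{PP}. What seems
to be new is the use of rugose solutions of $df(v)=f$ across $V$ to obtain the
theorems above. The argument depends on multiplication by $i$, and we do not treat
the separate result on real analytic maps, \cite[Theorem~6]{CSS}.

\section{Preliminaries}

We shrink $U$ so that $f$ extends holomorphically to $U$ and there are finitely
many strata. The stratum through $x$ is denoted by $S_x$, and its tangent space at
$x$ by $T_x$; this is a complex subspace of $\C^n$. We write $\inpr{\cdot}{\cdot}$
for the Hermitian product, so the derivative of the norm at $x\ne0$ in the
direction $\zeta$ is $\re\inpr{\zeta}{x}/\norm x$.

\subsection{Whitney-strong stratifications and the Thom property}

A stratification of a set $Y$ is \emph{Whitney-strong}, or satisfies $(w)$, if for
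each $p\in Y$ there is a constant $C$ such that
\[
\dist(\zeta,T_x)\le C\norm\zeta\,\norm{x-y}
\]
for all $y\in S_p$ and $x\in Y$ near $p$, and all $\zeta\in T_y$.

\begin{theorem}[\cite{Te}; {\cite[Thm.~4.3.2]{BMM}}, see also \cite{Pa}]\label{reg}
Let $g$ be a holomorphic function on a complex analytic set $Y$, and take a
complex analytic Whitney stratification of $Y$ in which $g^{-1}(0)$ is a union of
strata. Then the stratification satisfies $(w)$. It also satisfies the strict Thom
condition $(w_g)$: for each $p\in g^{-1}(0)$ there is a constant $C$ such that
\[
\dist(\zeta,\,T_x\cap\ker dg_x)\le C\norm\zeta\,\norm{x-y}
\]
for all $y\in S_p$ and $x\in Y$ near $p$, and all $\zeta\in T_y$.
\end{theorem}

\subsection{Stratified rugose vector fields}

A map $\xi$ from a stratified set $Y$ to a Euclidean space is \emph{rugose} if it
is $C^\infty$ on each stratum and, for each $p\in Y$, there is a constant $C$ with
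\[
\norm{\xi(x)-\xi(y)}\le C\norm{x-y}
\qquad\text{for all $y\in S_p$ and $x\in Y$ near $p$.}
\]
Rugose maps are continuous, and a smooth function of finitely many rugose maps is
rugose. A vector field $\xi$ is \emph{stratified} if $\xi(x)\in T_x$ for all $x$.
Its integral curves are taken inside the strata. We recall the following fact
with its proof.

\begin{proposition}[{\cite[(4.8)]{Ve}}]\label{flow}
Let $\xi$ be a rugose stratified vector field on an open subset $Y$ of $X$. An
integral curve which stays in a compact subset of $Y$ up to a finite time extends
beyond that time. The flow of $\xi$ has an open domain in $Y\times\R$ and is
rugose.
\end{proposition}

\begin{proof}
Let $\alpha$ be an integral curve defined on a compact interval $I$. By
compactness, one constant $C$ gives
$\norm{\xi(x)-\xi(\alpha(t))}\le C\norm{x-\alpha(t)}$ for all $t\in I$ and all $x$
within a fixed distance of $\alpha(t)$. The same bounds serve for nearby integral
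curves in the stratum of $\alpha$. By Gronwall's inequality, an integral curve
$\beta$ in any stratum, close enough to $\alpha$ at some time $t_0\in I$, satisfies
\begin{equation}\label{gron}
\norm{\beta(t)-\alpha(t)}\le e^{C\abs{t-t_0}}\norm{\beta(t_0)-\alpha(t_0)}
\end{equation}
wherever both are defined.

Suppose that $\beta$ stays in a compact set as $t$ tends to a finite $t_1$. Its
speed is bounded, so it has a limit $y\in Y$. Take $\alpha$ defined around $t_1$
with $\alpha(t_1)=y$, and let $t_0\to t_1$ in \eqref{gron}. Then $\beta=\alpha$
near $t_1$, so $\beta$ extends. Together with \eqref{gron}, this shows that every
integral curve starting near a given $\alpha$ is defined on all of $I$. Thus the
domain is open, and \eqref{gron} gives rugosity.
\end{proof}

\section{The uniform conical structure}

\subsection{Euler vectors}

\begin{definition}
The set of \emph{Euler vectors} at $x\in X$ is
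\[
A_x=\{\zeta\in T_x: df_x(\zeta)=f(x)\}.
\]
An \emph{Euler field} is a rugose vector field $\xi$ with $\xi(x)\in A_x$ at every
point of its domain.
\end{definition}

For $x\in V$ we have $A_x=T_x$, because $f$ vanishes on $S_x$. A locally finite
combination of Euler fields, with rugose complex coefficients adding up to $1$, is
again an Euler field.

\begin{lemma}\label{outward}
At every $x\in X\setminus\{0\}$ close enough to $0$ there is an Euler vector
$\zeta$ with $\re\inpr{\zeta}{x}>0$.
\end{lemma}

\begin{proof}
Fix a stratum $S\ne\{0\}$ and let $\Sigma\subset S$ be the set of points with no
such vector. This set is subanalytic. Indeed, the tangent bundle of $S$ is
semianalytic, and $S\setminus\Sigma$ is the projection of the set of \emph{unit}
tangent vectors $(x,\zeta)$ for which $\re\inpr{\zeta}{x}>0$ and, if
$S\not\subset V$, the number $df_x(\zeta)\overline{f(x)}$ is real and positive.

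Suppose that $0\in\overline\Sigma$. The curve selection lemma \cite{Hi} gives a
real analytic arc $\sigma(t)=at^k+\cdots$, with $a\ne0$ and $k\ge1$, which lies in
$\Sigma$ for small $t>0$. Then
\[
\inpr{\sigma'(t)}{\sigma(t)}=k\norm a^2t^{2k-1}(1+O(t)).
\]
If $S\subset V$, put $\zeta=\sigma'(t)$. Otherwise $f(\sigma(t))=bt^l+\cdots$ with
$b\ne0$ and $l\ge1$, and we put
\[
\zeta=\frac{(f\circ\sigma)(t)}{(f\circ\sigma)'(t)}\,\sigma'(t)
=\frac tl\,(1+O(t))\,\sigma'(t).
\]
In both cases $\zeta\in A_{\sigma(t)}$, since $T_{\sigma(t)}$ is a complex
subspace, and $\re\inpr{\zeta}{\sigma(t)}>0$ for small $t>0$. This contradicts
$\sigma(t)\in\Sigma$.
\end{proof}

From now on $U$ is an open ball of radius $\e_0$ about $0$ in which
Lemma~\ref{outward} holds. We take $0<\e<\e_0$ and write $X^*=X\setminus\{0\}$.

Every $A_x$ is now non-empty, so $f$ is a submersion on each stratum outside $V$.
Hence the $A_x$ form a smooth affine bundle over each stratum. Let
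$P_x\colon\C^n\to A_x$ be the nearest point projection. It does not increase
distances, and it depends smoothly on $x$ along each stratum.

\begin{lemma}\label{near}
Given $p\in X$ and $M>0$, there is a constant $C$ such that
\[
\dist(\zeta,A_x)\le C\norm{x-y}
\]
for all $y\in S_p$ and $x\in X$ near $p$, and all $\zeta\in A_y$ with
$\norm\zeta\le M$.
\end{lemma}

\begin{proof}
It suffices to find $\zeta'\in T_x$ and $c\in\C$ with
\begin{equation}\label{pair}
df_x(\zeta')=c\,f(x),\qquad \norm{\zeta'-\zeta}+\abs{c-1}=O(\norm{x-y}),
\end{equation}
for then $\zeta'/c$ lies in $A_x$, at distance $O(\norm{x-y})$ from $\zeta$.

If $p\notin V$, take $\zeta'$ from condition $(w)$ and put $c=df_x(\zeta')/f(x)$.
The form $df/f$ is smooth near $p$ and takes the value $1$ on $\zeta$ at $y$, so
\eqref{pair} holds.

If $p\in V$, consider $g(x,s)=e^{-s}f(x)$ on $X\times\C$. The sets $S\times\C$ form
a Whitney stratification in which $g^{-1}(0)=V\times\C$ is a union of strata. The
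kernel of $dg$ on the tangent space to the stratum at $(x,0)$ is
\[
\{(\zeta',c)\in T_x\times\C: df_x(\zeta')=c\,f(x)\}.
\]
So \eqref{pair} is condition $(w_g)$ at $(p,0)$, applied to the tangent vector
$(\zeta,1)$ at $(y,0)$.
\end{proof}

\subsection{Euler fields}

\begin{lemma}\label{extend}
Let $\Omega\subset U$ be open, and let $Z\ne\emptyset$ be a closed subset of
$\Omega$ which is a union of sets $S\cap\Omega$, with $S$ a stratum. Then every
Euler field $\xi$ on $Z$ extends to an Euler field on $X\cap\Omega$. In particular,
every Euler vector at a point $p$ extends to an Euler field on a neighbourhood of
$p$ in $X$.
\end{lemma}

\begin{proof}
We intersect all strata with $\Omega$. Let $S$ be a stratum of least dimension
outside $Z$. Then $Z\cup S$ is closed in $\Omega$, so by induction it is enough to
extend $\xi$ to $Z\cup S$.

The open sets
\[
W_z=\{x\in\Omega\setminus Z:\norm{x-z}<2\dist(x,Z)\},\qquad z\in Z,
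\]
cover $\Omega\setminus Z$. Take a smooth locally finite partition of unity
$(\chi_j)$ on $\Omega\setminus Z$, with $\chi_j$ supported in some $W_{z_j}$, and
set
\[
\xi(x)=P_x\Bigl(\sum_j\chi_j(x)\,\xi(z_j)\Bigr),\qquad x\in S.
\]
This is smooth on $S$, which is open in $Z\cup S$. It remains to check rugosity at
a point $p\in Z$. Let $y\in S_p$ and $x\in S$ be near $p$. If $\chi_j(x)\ne0$, then
$\norm{x-z_j}<2\norm{x-y}$, and so $\norm{z_j-y}<3\norm{x-y}$. Comparing $\xi(x)$
with $P_x(\xi(y))$, we get
\[
\norm{\xi(x)-\xi(y)}\le
\sum_j\chi_j(x)\norm{\xi(z_j)-\xi(y)}+\dist(\xi(y),A_x).
\]
Both terms are $O(\norm{x-y})$, the first by rugosity on $Z$ and the second by
Lemma~\ref{near}.

For the last assertion, let $\zeta\in A_p$. Choose a neighbourhood $\Omega$ of $p$
in which $Z=S_p\cap\Omega$ is closed, and extend the field $y\mapsto P_y(\zeta)$
from $Z$.
\end{proof}

\begin{proposition}\label{euler}
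There are Euler fields $v$ and $u$ on $X^*$ such that:
\begin{enumerate}
\item[a)] $\re\inpr{v(x)}{x}>0$ everywhere;
\item[b)] $u=0$ on $V\setminus\{0\}$, and $\inpr{u(x)}{x}=0$ on an open
neighbourhood $W$ of $V\setminus\{0\}$ in $X^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{outward} and \ref{extend} and continuity, each point of $X^*$ has a
neighbourhood carrying an Euler field that satisfies a). A partition of unity glues
these into $v$.

By Lemma~\ref{extend}, the zero field on $V$ extends to an Euler field $u_0$ on
$X$. The function $c=\inpr{u_0}{x}/\inpr{v}{x}$ is rugose on $X^*$ and vanishes on
$V\setminus\{0\}$. Choose a smooth $\kappa\colon\C\to\C$ with $\abs\kappa\le1/2$
everywhere and $\kappa(z)=z$ for $\abs z\le1/4$. Then
\[
u=\frac{u_0-\kappa(c)\,v}{1-\kappa(c)}
\]
is an Euler field, and it satisfies b) with $W=\{\abs c<1/4\}$.
\end{proof}

\subsection{The canonical pencil}\label{pencil}

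The set $X_\t$ is defined in $X$ by the equation $\im(e^{-i\t}f)=0$. Clearly these
sets cover $X$, and distinct ones meet exactly in $V$.

Singular points in Theorem~\ref{T1} refer to the analytic structures given by the
equations, so $V$ may be non-reduced. At a singular point $x$ of $X$, the Zariski
tangent space has real dimension at least $2\dim_{\C,x}X+2$. One real equation
lowers this by at most one, so $X_\t$ is singular at $x$ if it contains $x$. At a
regular point of $X$, the differential of $\im(e^{-i\t}f)$ vanishes exactly when
the complex linear form $d(f|_X)$ does, and this happens only on $V$. Thus $X_\t$
and $V$ have the same singular points in the regular part of $X$. This proves the
formula for $\sing X_\t$. The homeomorphisms in i) are constructed in
Section~\ref{rotation}.

\begin{proof}[Proof of ii) in Theorem~\ref{T1}]
Each stratum $S$ either lies in $V$ or is mapped submersively by $f$. So
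$S\cap X_\t$ is a manifold, with tangent space
\[
\{\zeta\in T_x: df_x(\zeta)\in\R f(x)\}=\operatorname{span}_\R A_x
\]
at $x$. Call the connected components of these manifolds \emph{pieces}. They form a
locally finite family, since $S\cap X_\t$ is semianalytic. Every Euler field is
tangent to the pieces. In particular $v$ is, so the pieces are transverse to the
spheres.

Let $p$ lie in a piece $Q$. Choose a real basis of $T_pQ$ made of Euler vectors, and
extend it to Euler fields $\xi_1,\dots,\xi_m$ near $p$. These form a frame of $Q$
near $p$. A unit vector of $T_yQ$, for $y$ near $p$, is therefore $\sum c_j\xi_j(y)$
with bounded real $c_j$. By rugosity it lies within $O(\norm{x-y})$ of
$\sum c_j\xi_j(x)$, which is tangent to the piece through $x\in X_\t$. This is
condition $(w)$.

Finally, the flows of the $\xi_j$ preserve any piece $Q'$, hence its closure, and
their composites move $p$ over a neighbourhood of $p$ in $Q$. So
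$Q\cap\overline{Q'}$ is open and closed in $Q$, which is the frontier condition.
\end{proof}

\subsection{The radial flow}

Let $\gamma_t$ be the flow of $\mu v$, where $\mu(x)=\norm x/\re\inpr{v(x)}{x}>0$.
Along its orbits
\begin{equation}\label{radial}
\frac{d}{dt}\norm x=1,\qquad \frac{d}{dt}f=\mu f .
\end{equation}
By Proposition~\ref{flow}, $\gamma_t(x)$ is defined whenever $0<\norm x+t<\e_0$.
The flow preserves $V$. Off $V$ it preserves $\arg f$ and strictly increases
$\abs f$.

Define a retraction $\tau\colon X^*\to L_X$ by $\tau(x)=\gamma_{\e-\norm x}(x)$. Then
\begin{equation}\label{product}
X^\e\setminus\{0\}\longrightarrow L_X\times(0,\e],\qquad
x\longmapsto(\tau(x),\norm x)
\end{equation}
is a rugose homeomorphism, with rugose inverse $(a,r)\mapsto\gamma_{r-\e}(a)$.

\begin{proof}[Proof of iii) in Theorem~\ref{T1}]
Put $h(x)=\norm x\,\tau(x)/\e$ and $h(0)=0$. Both $h$ and its inverse are rugose
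away from $0$ by \eqref{product}, and at $0$ because they preserve the norm. Since
$\gamma_t$ preserves $V$ and each $X_\t$, the map $h$ takes these sets onto the
cones over their links.
\end{proof}

\section{The Fibration theorems}

\subsection{The rotation flow}\label{rotation}

Consider the rugose stratified field on $X^*$ given by
\[
w=iu-\lambda v,\qquad \lambda=\frac{\re\inpr{iu}{x}}{\re\inpr{v}{x}}\in\R .
\]
It vanishes on $V\setminus\{0\}$ and satisfies
\begin{equation}\label{w}
\re\inpr{w}{x}=0,\qquad df(w)=(i-\lambda)f .
\end{equation}
Its orbits stay in the compact sets $X\cap\s_r$, so its flow $R_t$ is defined for
all $t\in\R$. Setting $R_t(0)=0$, we obtain a continuous flow on $X$ such that
\begin{equation}\label{rot}
\norm{R_tx}=\norm x,\qquad R_t|_V=\mathrm{id},\qquad R_t(E_\t)=E_{\t+t}.
\end{equation}
Thus $R_t$ maps $X_\t^\e$ homeomorphically onto $X_{\t+t}^\e$, and $R_\pi$ exchanges
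the two halves of $X_\t^\e$. This completes the proof of Theorem~\ref{T1}.

All our local trivialisations come from the following observation.

\begin{lemma}\label{bundle}
Let $q\colon Y\to\R/\ell\mathbb Z$ be continuous, and suppose that $Y$ carries a
continuous flow $\rho_t$ with $q(\rho_ty)=q(y)+t$. Then $q$ is a fibre bundle.
\end{lemma}

\begin{proof}
For $I=(-\ell/2,\ell/2)$, the map $(y,t)\mapsto\rho_ty$ is a homeomorphism from
$q^{-1}(\t)\times I$ onto $q^{-1}(\t+I)$. Its inverse is $y\mapsto(\rho_{-t}y,t)$,
where $t\in I$ represents $q(y)-\t$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

By \eqref{rot} and Lemma~\ref{bundle}, the maps $\Phi$, $\Psi$ and $\phi$ are fibre
bundles.

We turn to the tube. The compact set $L_X\setminus W$ misses $V$, so there is
$\delta>0$ with $L_X\cap\{\abs f\le\delta\}\subset W$. Let $0<\eta<\delta$. We have
$\lambda=0$ on $W$, so by \eqref{w} the function $\abs f$ is constant on every orbit
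of $R_t$ that meets $L_X\cap\{\abs f<\delta\}$. Hence
\[
L_\eta=L_X\cap\{\abs f\ge\eta\}
\]
is invariant under $R_t$, and $\phi\colon L_\eta\to\s^1$ is a fibre bundle by
Lemma~\ref{bundle}.

Let $a\in L_X\setminus L_f$. Along the orbit of $\gamma_t$ running from the origin to
$a$, the function $\abs f$ increases strictly from $0$ to $\abs{f(a)}$. This orbit
therefore meets $N(\e,\eta)$ exactly once if $a\in L_\eta$, and not at all otherwise.
So $\tau\colon N(\e,\eta)\to L_\eta$ is a continuous bijection of compact spaces, and
$\phi\circ\tau=f/\eta$. This proves both that \eqref{ML} is a fibre bundle and that it
is isomorphic to $\phi|_{L_\eta}$.

The same map takes $N(\e,\eta)\setminus\s_\e$ onto $L_X\cap\{\abs f>\eta\}$. It remains
to stretch this set over $L_X\setminus L_f$. The field $u$ is tangent to the spheres in
$W$, and its flow $\psi_t$ satisfies $f\circ\psi_t=e^tf$. By Proposition~\ref{flow}, if
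$a\in L_X$ and $\abs{f(a)}<\delta$, then $\psi_t(a)$ is defined and lies in $L_X$ as
long as $e^t\abs{f(a)}<\delta$. Choose an increasing homeomorphism
$k\colon(\eta,\delta)\to(0,\delta)$ which is the identity near $\delta$. The map
\[
a\longmapsto
\begin{cases}
\psi_{\log(k(r)/r)}(a) & \text{if } r=\abs{f(a)}\in(\eta,\delta),\\
a & \text{if } \abs{f(a)}\ge\delta,
\end{cases}
\]
preserves $\phi$. It is a homeomorphism from $L_X\cap\{\abs f>\eta\}$ onto
$L_X\setminus L_f$, whose inverse is obtained by using $k^{-1}$ in place of $k$. \qed

\subsection{Proof of Theorem~\ref{T3}}

The homeomorphism \eqref{product} identifies $X^\e\setminus V$ with
$(L_X\setminus L_f)\times(0,\e]$, and $\mathfrak F$ with $(a,r)\mapsto r\phi(a)$. In
polar coordinates on $\D_\e\setminus\{0\}$, this is the product of the bundle $\phi$
with the identity of $(0,\e]$. The assertion about each circle follows from the
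definition of $\mathfrak F$. \qed

\section{The fibration theorem on the blow up}

\subsection{Proof of Theorem~\ref{T5}}

By \eqref{rot}, the formula $(x,\mathcal L)\mapsto(R_tx,e^{it}\mathcal L)$ defines a
continuous flow on $\tilde X$. It covers the translation flow of
$\RP^1=\R/\pi\mathbb Z$, so Lemma~\ref{bundle} applies. The fibre over
$\mathcal L=\R e^{i\t}$ is $X_\t^\e\times\{\mathcal L\}$. \qed

\subsection{Proof of Corollary~\ref{C4}}

By hypothesis, $V$ is nowhere dense in $X$ once $\e_0$ is small. Applying the
retraction $\tau$, we see that any $y\in L_f$ is a limit of points
$a_j\in L_X\setminus L_f$. Choose $t_j\in[0,2\pi]$ with $R_{t_j}a_j\in F_\t$. The flow
is continuous and fixes $y$, so $R_{t_j}a_j\to y$. Since $F_\t\cup L_f$ is closed, it
is the closure of $F_\t$.

Put $K_\t=X_\t\cap\s_\e$. The map $R_{\pi/2-\t}$ takes $K_\t$ onto the link of
$\{\re f=0\}$. The map $R_\pi$ takes $\overline{F_\t}$ onto $\overline{F_{\t+\pi}}$ and
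is the identity on their intersection $L_f$. So $K_\t$ is the double of
$\overline{F_\t}$ along $L_f$.

Suppose finally that $X^*$ is smooth and that $f$ is a submersion on it. Stratify $X$
by $\{0\}$ and the components of $V\setminus\{0\}$ and of $X\setminus V$. Then
$A_x=\{\zeta\in T_xX: df_x(\zeta)=f(x)\}$ for every $x\in X^*$, and these spaces form a
smooth affine bundle over all of $X^*$. In Proposition~\ref{euler} we may therefore
take $v$ smooth, and $u_0=f\omega$ for a smooth field $\omega$ on $X^*$ with
$df(\omega)=1$. All the flows are then smooth on $X^*$. By transversality, $K_\t$ is a
manifold which the smooth hypersurface $L_f$ cuts into two manifolds with boundary,
$\overline{F_\t}$ and $\overline{F_{\t+\pi}}$. The two maps above are now
diffeomorphisms, and $R_\pi$ is the identity on the common boundary. Hence $K_\t$ is
diffeomorphic to $K_{\pi/2}$ and to the double of $\overline{F_\t}$. \qed

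\end{document}
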